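# Sharp Limits On The Approach To Unitarity Saturation In P-P Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model extrapolations indicate that p-p scattering does not reach the black disc up to 100 TeV. I replace these extrapolations by inequalities valid at all energies. In the impact parameter representation, analyticity, crossing, unitarity and the black disc bound imply

$$\langle\sigma_{tot}-2\sigma^I_{el}\rangle\ \ge\ \Big(1-\frac{8}{3\pi}\Big)\left|\frac{d\langle\sigma_{tot}\rangle}{d\ln s}\right| ,$$

where $\sigma^I_{el}$ is the absorptive part of the elastic cross section and the brackets denote a local energy average. A rising cross section therefore excludes saturation at every energy. Even without the black disc bound, an expanding black disc must keep a gray edge, whose minimal size is set by the constant $\ln2-\frac12$. If the amplitude obeys the black disc bound and stays within $30^\circ$ of purely imaginary, the real part and Good-Walker diffraction can be included. For $\ln^2s$ growth, $(\sigma_{el}+\sigma_{diff})/\sigma_{tot}$ then approaches $\frac12$ no faster than $\frac12-1/\ln s$. The constants $1-\frac{8}{3\pi}$ and $\ln2-\frac12$ and the angle $30^\circ$ are best possible.

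## I. INTRODUCTION

Three questions about the black disc limit have so far been addressed through fits and models.

- **Can saturation set in at a finite energy?** From the data and the Gotsman-Levin-Maor (GLM), Khoze-Martin-Ryskin (KMR) and Block-Halzen (BH) models, Maor [1] concluded that it does not occur up to 100 TeV. He expected the same at all accessible energies, and the BH fit extends this to the Planck scale. However, the asymptotic value of $\sigma_{el}/\sigma_{tot}$ is itself unsettled [2].
- **Must the disc keep a gray edge?** Block, Durand, Halzen, Stodolsky and Weiler [3] extracted from fits an edge of constant thickness, about 1 fm (see also [4]). KMR [5] argued that rapidity gap production at such an edge requires a radius $R\propto\ln s$. Neither work shows that the edge cannot become sharp.
- **How closely can Pumplin's bound be approached?** The bound $\sigma_{el}+\sigma_{diff}\le\frac12\sigma_{tot}$ [6] neglects the real part and says nothing about a rate.

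I answer these questions by lower bounds on the distance from saturation. The related general results that I know, from Martin's inelastic bound [7] to recent finite energy bootstrap bounds [8], limit the size of the cross sections instead.

The tools are borrowed:

- Analyticity of the S-matrix at fixed impact parameter is used as in Camanho et al. [9].
- Limiting a growth rate by the Schwarz-Pick lemma is the idea behind the chaos bound [10]. Häring and Zhiboedov [11] derived related local bounds for amplitudes.
- The link between phase and growth goes back to Khuri and Kinoshita [12] and to derivative dispersion relations [13].

The new step is to apply these tools to the passage of each partial wave from transparent to black. This passage cannot be abrupt in $\ln s$, so a growing disc always has a gray region, and its minimal area can be calculated.

## II. S CHANNEL UNITARITY AND ANALYTICITY

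Let $Y=\ln(s/s_0)$ and $a_{el}(s,b)=\beta+i\alpha$. Then

$$\sigma_{tot}=2\int d^2b\,\alpha,\qquad \sigma_{el}=\int d^2b\,(\alpha^2+\beta^2),\qquad \sigma^I_{el}=\int d^2b\,\alpha^2. \tag{1}$$

As in [1], spin and the Odderon are ignored. Two postulates are used throughout.

- **(A) Analyticity and crossing.** For each $b$ there is a function $\Gamma(w,b)$, analytic in the strip $|\mathrm{Im}\,w|<\pi/2$, bounded and continuous in its closure, and real for real $w$, with $\Gamma(Y\pm i\pi/2,b)=\alpha\pm i\beta$.
- **(U) Unitarity.** $S=1-\Gamma$ obeys $|S|\le1$ on the boundary of the strip, and hence inside it. I also take $\sigma_{tot}\le C(1+Y^2)$, as in the Froissart-Martin bound.

The strip is the upper half of the $s$ plane, $s=is_0e^w$, and (A) is the exact form of the signature rule $s\to se^{-i\pi/2}$. Its dispersion relation is

$$\beta(Y,b)=\frac1\pi\int_0^\infty\frac{\alpha(Y+\xi,b)-\alpha(Y-\xi,b)}{\sinh\xi}\,d\xi . \tag{2}$$

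This is the Fourier transform of the fixed-$t$ dispersion relation, with terms suppressed by a power of $s$ dropped. I adopt this standard high energy framework and do not derive it from field theory.

Where stated, I also use

- **(B) The black disc bound,** $\alpha\le1$.

### A. Energy Averages

Define

$$\langle F\rangle(Y)=\frac1\pi\int_{-\infty}^{\infty}\frac{F(Y')\,dY'}{\cosh(Y-Y')}. \tag{3}$$

The weight is normalized, and its rms width is a factor 2.2 in $\sqrt s$. Averaging shifts the $\ln^2s$ fit of [3] by 0.7 mb and leaves its slope unchanged.

Eq. (3) is the Poisson formula of the strip. If $u$ is bounded and harmonic, with $u(\bar w)=u(w)$, the average of its boundary values equals $u(Y)$. In particular,

$$\gamma(Y,b)\equiv\Gamma(Y,b)=\langle\alpha\rangle,\qquad \langle\sigma_{tot}\rangle=2\int d^2b\,\gamma . \tag{4}$$

The logarithmic derivative of the weight is at most 1 in modulus. Writing $\gamma'=\partial\gamma/\partial Y$, we get

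$$|\gamma'|\le\gamma,\qquad\text{and, under (B),}\qquad|\gamma'|\le1-\gamma . \tag{5}$$

The first inequality justifies differentiating under the $b$ integrals below.

Next, let $u$ be harmonic for $0<\mathrm{Im}\,w<\pi/2$, vanish on the real axis, and grow no faster than $e^{|Y|}$. The Poisson formula of this narrower strip is

$$u(Y+i\eta)=\frac1\pi\int\frac{\sin2\eta\ \,u(Y'+i\pi/2)}{\cosh2(Y-Y')+\cos2\eta}\,dY' .$$

It gives

$$\lim_{\eta\to0^+}\frac{u(Y+i\eta)}{\eta}=\frac1\pi\int\frac{u(Y'+i\pi/2)}{\cosh^2(Y-Y')}\,dY' . \tag{6}$$

For subharmonic $u$, both relations hold with $\le$.

### B. The Saturation Signature

The equality $\sigma_{el}=\frac12\sigma_{tot}$ does not by itself imply blackness. The amplitude

$$\Gamma=\big(1+e^{\,b/r-w}\big)^{-1} \tag{7}$$

obeys (A), (U) and (B), and has $\sigma_{tot}\simeq2\pi r^2Y^2$ at large $Y$. It also has $\alpha^2+\beta^2=\alpha$. Thus $\sigma_{el}=\frac12\sigma_{tot}$ at all energies, even for $Y<0$, where $\alpha<\frac12$ at every $b$.

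A general theorem must therefore either refer to the absorptive part or restrict the phase. Section IV does the first and Section V the second.

## III. TEV-SCALE DATA

TOTEM [14] finds $\sigma_{tot}=84.7\pm3.3$ mb at 2.76 TeV. At 13 TeV it finds $\sigma_{tot}=110.6\pm3.4$ mb and $\sigma_{el}/\sigma_{tot}=0.281\pm0.009$. Hence $d\sigma_{tot}/dY\approx8$ mb and $\sigma_{tot}-2\sigma_{el}\approx48$ mb.

The central amplitude $\alpha(b=0)$ is close to 1, and some analyses put it slightly above 1 [15]. For this reason I treat the edge both with and without (B).

## IV. THE GRAY EDGE

Measure the gray area by

$$G(Y)=2\int d^2b\,[\alpha(1-\alpha)]_+ ,\qquad [x]_+=\max(x,0).$$

It vanishes for a saturated disc. Under (B), $G=\sigma_{tot}-2\sigma^I_{el}$. For a disc of radius $R$, the edge thickness of [3] is $t=G/\pi R$.

The extremal amplitude will be

$$S_0(w)=\sqrt{1+e^{2w}}-e^w . \tag{8}$$

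Its inverse is $e^w=\frac12(S_0^{-1}-S_0)$, so it maps the strip conformally onto the half disc $H=\{|S|<1,\ \mathrm{Re}\,S>0\}$.

Write $X=\mathrm{Re}\,S$, so that $\alpha(1-\alpha)=X(1-X)$ at physical energies. With $x=e^Y$, the physical values for $S_0$ are $X_0=\sqrt{1-x^2}$ for $x<1$ and $X_0=0$ for $x>1$. Consequently,

$$\int_{-\infty}^{\infty}X_0(1-X_0)\,dY=\int_0^1\frac{X^2\,dX}{1+X}=\ln2-\frac12\equiv\kappa . \tag{9}$$

### A. A Bound at Every Energy

**Theorem 1.** *Assume (A), (U) and (B). At every $Y$,*

$$\langle\sigma_{tot}-2\sigma^I_{el}\rangle\ \ge\ c\,\left|\frac{d\langle\sigma_{tot}\rangle}{dY}\right|,\qquad c=1-\frac8{3\pi}\simeq0.151 . \tag{10}$$

*No larger constant is possible.*

*Proof.* It suffices to show $\langle\alpha(1-\alpha)\rangle\ge c|\gamma'|$ at each $b$. This is trivial for constant $S$.

Otherwise, by the maximum principle, $S$ maps the open strip into $H$. Then $S=S_0\circ\varphi$, where $\varphi$ maps the strip into itself and is real on the real axis. The hyperbolic metric of the strip has constant density on that axis. The Schwarz-Pick lemma therefore gives $|\varphi'(Y)|\le1$, and

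$$|\gamma'(Y)|\le|S_0'(\varphi(Y))| .$$

Let $h$ be the harmonic function in $H$ with boundary values $X(1-X)$. Since $\nabla^2[X(1-X)]=-2$, we have $X(1-X)\ge h$ throughout $H$. Applying the Poisson formula to $h\circ S$, and then to $h\circ S_0$, gives

$$\langle\alpha(1-\alpha)\rangle(Y)\ \ge\ h(S(Y))=\langle X_0(1-X_0)\rangle(\varphi(Y)).$$

So only the case $S=S_0$ needs to be checked.

Put $y=e^Y=\cot\vartheta$, with $0<\vartheta<\pi/2$. Then

$$\langle X_0\rangle=S_0(Y)=\tan\frac\vartheta2,\qquad |S_0'(Y)|=\cos\vartheta\,\tan\frac\vartheta2,$$

$$\langle X_0^2\rangle=\frac2\pi\int_0^1\frac{y\,(1-x^2)}{x^2+y^2}\,dx=\frac2\pi\,\frac{\vartheta-\sin\vartheta\cos\vartheta}{\sin^2\vartheta}.$$

After multiplication by $\sin^2\vartheta$, the claim becomes $E(\vartheta)\ge0$, where

$$E=(1-c\cos\vartheta)(1-\cos\vartheta)\sin\vartheta-\frac2\pi(\vartheta-\sin\vartheta\cos\vartheta).$$

We have $E(0)=E(\pi/2)=0$, and

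$$\frac{dE}{d\vartheta}=(1-\cos\vartheta)^2\Big(3c\cos\vartheta+2-\frac{20}{3\pi}\Big).$$

The last factor decreases from $0.33$ to $-0.12$. Hence $E$ first rises and then falls, so $E\ge0$.

As $\vartheta\to0$, $E=O(\vartheta^5)$, while $\sin^2\vartheta\,|S_0'|\simeq\vartheta^3/2$. For $S=S_0$ inside a fixed radius and $S=1$ outside it, the ratio of the two sides of (10) therefore tends to 1 as $Y\to\infty$. ∎

### B. Without the Black Disc Bound

**Theorem 2.** *Assume only (A) and (U). Suppose the amplitude tends to a black disc of radius $R=rY^{p/2}$, $0<p\le2$, in the sense that*

$$\int d^2b\,|\alpha-\theta(R-b)|=o(R^2)\qquad(Y\to\infty). \tag{11}$$

*Then*

$$\liminf_{Y\to\infty}\ \frac1{\sigma_{tot}(Y)}\int_0^YG(Y')\,dY'\ \ge\ \kappa=\ln2-\frac12 . \tag{12}$$

*No larger constant is possible.*

*Proof.* With $j=\frac12(S+S^{-1})$, define

$$\psi(S)=j\ln\frac{1+S}{1-S}-j^2\ln\frac{1+S^2}{1-S^2}-\frac12=\frac{S^2}3-\frac{2S^4}{15}+\dots$$

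This function is analytic for $|S|<1$, even, and real on both axes. It can be rewritten as

$$\psi=j\ln\frac{(1+S)^2}{1+S^2}-\frac{j\,(1-S)^2}{2S}\ln\frac{1+S^2}{1-S^2}-\frac12 .$$

The two forms show that $\psi$ is continuous on $\bar H$ and Lipschitz on $[0,1]$, with $\psi(0)=0$ and $\psi(1)=\kappa$.

On the arc $S=e^{i\phi}$, $0<\phi<\pi/2$, we have $j=X$, and both logarithms in the definition have imaginary part $\pi/2$. Thus $|\mathrm{Im}\,\psi|=\frac\pi2X(1-X)$ on the whole boundary of $H$. The left side is subharmonic and the right side superharmonic, so $|\mathrm{Im}\,\psi|\le\frac\pi2X(1-X)$ in $H$.

Set $u=|\mathrm{Im}\,\psi|$ for $X\ge0$ and $u=0$ for $X\le0$. This function is continuous on the closed unit disc. It is subharmonic inside, because the mean value inequality is automatic where $u=0$. It also obeys $u\le\frac\pi2[X(1-X)]_+$.

Now $u\circ S$ is subharmonic and vanishes for real $w$, so (6) applies. With $S_+=\max(S(Y,b),0)$, it gives, for almost every $Y$,

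$$\Big|\frac{\partial\psi(S_+)}{\partial Y}\Big|\le\frac12\int\frac{[\alpha(1-\alpha)]_+(Y')}{\cosh^2(Y-Y')}\,dY' .$$

Define $N(Y)=2\int d^2b\,[\kappa-\psi(S_+)]$. Integrating over $b$, and over energy from $0$ to $Y$,

$$N(Y)-N(0)\le\int G(Y')\,\frac{\tanh Y'+\tanh(Y-Y')}2\,dY'\le\int_0^{Y+2\ln Y}G\,dY'+O(1).$$

In the last step the weight is at most 1 and falls like $e^{-2d}$ at distance $d$ outside $[0,Y]$, while $G\le\sigma_{tot}\le C(1+Y'^2)$.

By the Lipschitz property,

$$|\kappa-\psi(S_+)-\kappa\,\theta(R-b)|\le{\rm const}\cdot|\gamma-\theta(R-b)| .$$

The $b$ integral of the right side is $o(R^2)$. This follows by averaging (11), since $R^2$ grows only as a power of $Y$. Hence $N=2\pi R^2(\kappa+o(1))$. Since $\sigma_{tot}\simeq2\pi R^2$ and $R(Y+2\ln Y)/R(Y)\to1$, we obtain (12).

By (9), equality holds for $S=S_0\big(w-(b/r)^{2/p}\big)$. ∎

For Froissart growth, $p=2$, Eq. (12) implies

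$$\limsup_{Y\to\infty}\frac{Y\,G}{\sigma_{tot}}\ge2\ln2-1,\qquad \limsup_{Y\to\infty}\,t\ge(4\ln2-2)\,\frac{dR}{dY}. \tag{13}$$

The edge thickness of such a disc cannot tend to zero.

## V. POMERON AMPLITUDES

To include the real part, fix an integer $n\ge3$ and assume

- **(P$_n$)** $\quad|\beta|\le\tau\alpha$, with $\tau=\tan(\pi/2n)$.

The weakest case, $n=3$, allows a phase of up to $30^\circ$.

A sufficient condition is $|\partial\ln\alpha/\partial Y|\le1/n$. In that case the numerator in (2) is at most $2\alpha\sinh(\xi/n)$ in modulus, and

$$\frac2\pi\int_0^\infty\frac{\sinh(\xi/n)}{\sinh\xi}\,d\xi=\tau .$$

For $\alpha=1-e^{-\Omega/2}$, concavity gives $|\partial_Y\ln\alpha|\le|\partial_Y\ln\Omega|$. Thus (B) and (P$_3$) hold in every eikonal model whose real opacity varies no faster than $s^{1/3}$, with the real part of the amplitude supplied by (2). This includes a Pomeron of zero slope and $\Delta=0.2$–$0.3$, with any $b$ profile.

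### A. Good-Walker Channels

Let the diffractive eigenchannels [16] have amplitudes $\Gamma_{ik}$ and energy independent weights $p_{ik}$. Write $\int d\nu=\sum p_{ik}\int d^2b$. Then

$$\sigma_{tot}=2\int d\nu\,\alpha,\qquad\sigma_{el}+\sigma_{diff}=\int d\nu\,(\alpha^2+\beta^2).$$

The number of channels is arbitrary. A single channel gives statements about $\sigma_{el}$ alone. The distance from saturation is

$$\delta(Y)=1-\frac{2\langle\sigma_{el}+\sigma_{diff}\rangle}{\langle\sigma_{tot}\rangle}.$$

### B. A Strengthened Pumplin Bound

Define

$$\mu=\sec\frac\pi n-1,\qquad\epsilon_n=(n-2)\mu,\qquad\kappa_n=\frac{n-\epsilon_n}2 .$$

For $n=3,4,5$ we have $\epsilon_n=1,\ 0.828,\ 0.708$ and $\kappa_n=1,\ 1.586,\ 2.146$. Since $(\sec x-1)/x^2$ increases, $\mu\le9/n^2$. This gives $\epsilon_n\le1$ for $n\ge6$ as well.

**Theorem 3.** *Let every eigenchannel obey (A), (U), (B) and (P$_n$). Unless all the amplitudes are independent of energy, $\delta>0$ at every $Y$. Moreover,*

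$$\delta\ \ge\ \frac{n(1-\epsilon_n)}{n+1}\left|\frac{d\ln\langle\sigma_{tot}\rangle}{dY}\right| , \tag{14}$$

*and for all $Y_1<Y_2$,*

$$\int_{Y_1}^{Y_2}\delta\,dY\ \ge\ \kappa_n\ln\frac{\kappa_n\,\langle\sigma_{tot}\rangle(Y_2)}{n\,\langle\sigma_{tot}\rangle(Y_1)} . \tag{15}$$

*Proof.* Let $f(\Gamma)=\Gamma-(1+\mu)\Gamma^2+\mu\Gamma^n$. Since $(2+\mu)/\mu=1/\tau^2$, we have at physical energies

$$\alpha-\alpha^2-\beta^2=\mathrm{Re}\,f(\Gamma)+\mu\Big[\alpha^2-\frac{\beta^2}{\tau^2}-\mathrm{Re}\,\Gamma^n\Big]. \tag{16}$$

The bracket is non-negative. For $\alpha=0$ it vanishes. For $\alpha>0$, factorize

$$\mathrm{Re}\,\Gamma^n=\alpha^n\prod_{k=1}^{\lfloor n/2\rfloor}\Big(1-\frac{\beta^2}{\alpha^2\tau_k^2}\Big),\qquad\tau_k=\tan\frac{(2k-1)\pi}{2n}.$$

By (P$_n$), every factor lies in $[0,1]$. Keeping only the first, and using $\alpha^n\le\alpha^2$, gives $\mathrm{Re}\,\Gamma^n\le\alpha^2-\beta^2/\tau^2$.

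Averaging (16) with the Poisson formula yields

$$\delta\,\langle\sigma_{tot}\rangle\ge2\int d\nu\,f(\gamma),\qquad f(\gamma)=\gamma(1-\gamma)\big[1-\mu(\gamma+\dots+\gamma^{n-2})\big]. \tag{17}$$

As $\epsilon_n\le1$, we have $f(\gamma)\ge\gamma(1-\gamma)^2$. So $\delta\le0$ requires $\gamma=0$ or $\gamma=1$ for almost every $b$. The weight in (3) is strictly positive, so $\alpha$ must then equal 0 or 1 at all energies. This proves the first statement.

Next apply (6) to $u=\mathrm{Im}(e^{\pm w/n}\Gamma)$:

$$\frac\gamma n\pm\gamma'=\frac{\cos(\pi/2n)}\pi\int\frac{e^{\pm(Y'-Y)/n}\,(\tau\alpha\pm\beta)}{\cosh^2(Y-Y')}\,dY'\ \ge\ 0 . \tag{18}$$

Together with (5), this gives

$$|\gamma'|\le\min\Big(\frac\gamma n,\,1-\gamma\Big)\le\frac{n+1}n\,\gamma(1-\gamma).$$

Since $f(\gamma)\ge(1-\epsilon_n)\gamma(1-\gamma)$, Eq. (14) follows from (17).

Finally, let $\Phi(\gamma)=n\int_0^\gamma f(v)\,dv/v$. Its derivative decreases from $n$ to $0$ on $[0,1]$, and $\Phi(1)=\kappa_n$. Hence $\kappa_n\gamma\le\Phi\le n\gamma$, and $\Sigma=2\int d\nu\,\Phi(\gamma)$ obeys

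$$\kappa_n\langle\sigma_{tot}\rangle\le\Sigma\le n\langle\sigma_{tot}\rangle . \tag{19}$$

By (18), $|\partial_Y\Phi(\gamma)|\le f(\gamma)$. Therefore

$$|d\Sigma/dY|\le\delta\,\langle\sigma_{tot}\rangle\le\delta\,\Sigma/\kappa_n . \tag{20}$$

Integrating $d\ln\Sigma/dY$ and using (19) at both ends gives (15). ∎

Eq. (15) shows that if $\int^\infty\delta\,dY$ converges, then $\langle\sigma_{tot}\rangle$ is bounded. If instead $\sigma_{tot}\propto Y^2$, there are arbitrarily high energies at which

$$\frac{\langle\sigma_{el}+\sigma_{diff}\rangle}{\langle\sigma_{tot}\rangle}\ \le\ \frac12-\frac{\kappa_n-o(1)}{\ln(s/s_0)} . \tag{21}$$

The phase condition enters only through the averages (17) and (18), whose weights fall exponentially. Suppose it holds only above some $Y_0$, with $\int d\nu\,|\Gamma|$ bounded for $Y<Y_0$. Then the first inequality in (20) acquires an additive error $O(e^{Y_0-Y})$, which is a $1/s$ correction.

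### C. Optimality

**The constant.** Take $\alpha=\min\big(1,e^{(Y-b/r)/n}\big)$, with $\beta$ given by (2). This amplitude obeys all the hypotheses, and $\int\alpha(1-\alpha)\,dY=n/2$ at each $b$. The real part only lowers $\delta$, so $\delta\le(n/2+o(1))\,d\ln\langle\sigma_{tot}\rangle/dY$. The best coefficient of the logarithm in (15) thus lies between $\kappa_n\ge(n-1)/2$ and $n/2$.

**The angle.** For any allowed phase above $30^\circ$, even the sign of $\delta$ is lost. For $n=3$, Eq. (16) is the identity

$$\alpha-\alpha^2-\beta^2=\mathrm{Re}\,[\Gamma(1-\Gamma)^2]+(1-\alpha)(\alpha^2-3\beta^2).$$

Take $1/\sqrt3<\tau\le1$. Let $\Gamma$ map the strip conformally and symmetrically onto the triangle with vertices $0$ and $1\pm i\tau$, with $\gamma\to1$ as $Y\to\infty$. Averaging the identity gives

$$\langle\alpha-\alpha^2-\beta^2\rangle=\gamma(1-\gamma)^2+q(\gamma),$$

where $q$ is harmonic in the triangle, zero on the side $\alpha=1$, and negative on the other two sides. By Hopf's boundary lemma, $q(\gamma)\le-K(1-\gamma)$ near $\gamma=1$ for some $K>0$, and this term dominates. Using this $\Gamma$ inside a fixed radius gives $\delta<0$ at all large $Y$.

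## VI. HOW FAR IS SATURATION? (PHENOMENOLOGY)

### A. The Edge Thickness

At the LHC, Theorem 1 requires a gray area of only about 1.3 mb, against the observed 48 mb. Its constant is optimal, but the proton is far from the extremal amplitude (8).

The phase condition closes much of this difference. The fit of [3] has $\sigma_{tot}\simeq0.275\,Y^2$ mb, so $r\simeq0.066$ fm. Eq. (21) then requires $\limsup t\ge4\kappa_nr$. This is 0.26, 0.42 and 0.57 fm for $n=3,4,5$, compared with the fitted value of about 1 fm.

### B. Diffractive Cross Sections

Let $D=\sigma_{tot}-2(\sigma_{el}+\sigma_{diff})$. The table uses the Good-Walker cross sections in Table III of [1], with $D$ averaged over the two ends of each interval.

| Model | $\sqrt s$ (TeV) | $D$ (mb) | $d\sigma_{tot}/dY$ (mb) | Ratio |
|---|---|---|---|---|
| GLM | 7–14 | 16.1 | 7.5 | 2.1 |
| GLM | 14–57 | 17.6 | 7.5 | 2.3 |
| KMR | 7–14 | 34.1 | 7.3 | 4.7 |
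| KMR | 14–100 | 36.7 | 8.0 | 4.6 |

Pumplin's bound allows the last column to vanish. Eq. (15) forbids it to settle below $\kappa_n$ while $\sigma_{tot}$ grows without limit. The GLM values are already near $\kappa_4$ and $\kappa_5$. This comparison is only indicative, because the intervals are short and I have not verified (P$_n$) for the multi-Pomeron opacities of these models.

### C. Up to the Planck Scale

Suppose $\sigma_{tot}$ follows the BH values quoted in [1], rising from 147 mb at 100 TeV to 2067 mb at the Planck scale. This is an interval of 64.9 in $Y$. By (15), the mean of $\langle\sigma_{el}+\sigma_{diff}\rangle/\langle\sigma_{tot}\rangle$ over the interval is below 0.489, 0.480 and 0.471 for $n=3,4,5$. These limits lie well above the model predictions, but they require no extrapolation of the elastic or diffractive cross sections.

## VII. CONCLUSION

The results hold in the high energy impact parameter framework of Section II, and concern cross sections averaged or integrated over energy.

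- Under the black disc bound, saturation is excluded at every energy at which the total cross section is changing. This removes the 100 TeV limit of [1] and its reliance on particular models.
- Analyticity, crossing and unitarity alone forbid the edge of a black disc with $R\propto\ln s$ to shrink to zero. The persistence of the edge, inferred from fits in [3], is thus a necessity, although its size of about 1 fm remains a dynamical matter.
- For amplitudes that obey the black disc bound and have a phase of at most $30^\circ$, Pumplin's bound survives the inclusion of the real part and becomes strict. With $\ln^2s$ growth it cannot be approached faster than $1/\ln s$.
- Without a phase restriction, $\sigma_{el}/\sigma_{tot}=\frac12$ does not establish that the proton is black.

## References

[1] U. Maor, *Unitarity Saturation In P-P Scattering*, arXiv:1305.0299.

[2] D. A. Fagundes, M. J. Menon and P. V. R. G. Silva, arXiv:1509.04108.

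[3] M. M. Block, L. Durand, F. Halzen, L. Stodolsky and T. J. Weiler, Phys. Rev. D 91, 011501 (2015), arXiv:1409.3196.

[4] M. M. Block et al., arXiv:1505.04842; D. Schildknecht, arXiv:1806.05100.

[5] V. A. Khoze, A. D. Martin and M. G. Ryskin, arXiv:1809.10406.

[6] J. Pumplin, Phys. Rev. D 8, 2899 (1973).

[7] A. Martin, Phys. Rev. D 80, 065013 (2009); T. T. Wu, A. Martin, S. M. Roy and V. Singh, arXiv:1011.1349.

[8] M. Correia, A. Georgoudis and A. L. Guerrieri, arXiv:2506.04313.

[9] X. O. Camanho, J. D. Edelstein, J. Maldacena and A. Zhiboedov, arXiv:1407.5597.

[10] J. Maldacena, S. H. Shenker and D. Stanford, arXiv:1503.01409.

[11] K. Häring and A. Zhiboedov, arXiv:2202.08280.

[12] N. N. Khuri and T. Kinoshita, Phys. Rev. 137, B720 (1965).

[13] J. B. Bronzan, G. L. Kane and U. P. Sukhatme, Phys. Lett. 49B, 272 (1974).

[14] G. Antchev et al. (TOTEM), Eur. Phys. J. C 79, 103 (2019).

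[15] A. Alkin, E. Martynov, O. Kovalenko and S. M. Troshin, Phys. Rev. D 89, 091501 (2014); see also S. M. Troshin and N. E. Tyurin, arXiv:2601.13543.

[16] M. L. Good and W. D. Walker, Phys. Rev. 120, 1857 (1960).
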